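# Pareto Optimal Online Allocation of Many Resources with Machine-Learned Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of the value of a demand forecast can a firm keep while insuring against the forecast being wrong? Golrezaei, Jaillet and Zhou answered this question for one resource, two reward classes, and advice given by a convex set of demand vectors. We study it for any number of substitutable resources with equal rewards, that is, for online fractional bipartite matching. For this problem, the optimal tradeoff between consistency and robustness was known only at its two ends, where the robust ratio is $1/2$ and $1-1/e\approx0.632$.

We determine the tradeoff exactly for every consistency level $C\ge0.863$, which covers all robust ratios from $1/2$ to $0.59$. For every other $C$ we determine the optimal robust ratio to within $0.01$. The results hold both for suggested allocations, which is the standard model for matching with advice, and for the worst case over convex-set advice. The optimal algorithm is deterministic. It keeps one reserve account for the whole network and can transfer the obligation created by a suggestion from one resource to another. The matching impossibility result holds for all randomized algorithms.

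## 1 Introduction

Many firms sell resources that substitute for one another. An airline runs several flights on a route, a hotel has several room types, and a publisher holds contracts with many advertisers. Each arriving request can use some of the resources, and the firm must assign it at once. A flexible request that is given the wrong resource may block a later request that has no alternative.

If nothing is known about demand, the firm can guarantee a fraction $\rho=1-1/e$ of the hindsight optimum by keeping the loads balanced, and no more (Karp et al. 1990, Kalyanasundaram and Pruhs 2000, Mehta et al. 2007). A machine-learned (ML) forecast allows a much better plan when it is accurate. Such a plan unbalances the loads on purpose, so it is exposed when the forecast fails.

For a single resource, the best compromise is known for point forecasts (Balseiro et al. 2022) and, with two reward classes, for convex uncertainty sets (Golrezaei et al. 2023). For many resources the question goes back to Mahdian et al. (2007). It has been answered when demand arrives in two batches (Jin and Ma 2022). When requests arrive one at a time, the best algorithm and the best impossibility bound do not meet, even with equal rewards (Choo et al. 2025). This paper closes that gap on about two thirds of the range of robust ratios and nearly closes it on the rest.

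### 1.1 Our Contributions and Results

**The Exact Pareto Frontier (Section 5).** Let $R^\star(C)$ be the best robust ratio of an algorithm that always earns a fraction $C$ of what the advice earns. For $0.863\le C<1$ we prove
$$R^\star(C)=\min_{0<k\le C}U(1-C,k),$$
where $U$ is the explicit function in Equation (2). To our knowledge, these are the first exact values of the frontier strictly between its two ends. For example, $R^\star(0.9)\approx0.572$, and the best earlier guarantee was $0.547$.

**Convex-set Advice with Many Resources (Sections 2 and 4).** For every network and every convex uncertainty set, the firm can keep a fraction $C$ of the best consistent ratio while being $R^\star(C)$-robust. On the range above, a polytope shows that no better guarantee holds for all convex sets.

**Reserve Algorithms (Section 3).** We introduce a class of algorithms, each specified by two price functions. They rest on two ideas.

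- A *swap* makes a suggestion to any compatible resource cost exactly as much as a suggestion to the cheapest one.
- A single *reserve* records how far the algorithm may still depart from the advice. When the reserve runs out, the algorithm follows the advice. A second potential function shows that enough robustness has already been saved to pay for this.

**The Rest of the Frontier (Section 6).** For $\rho<C<0.863$ we do not obtain the exact value. We give upper and lower bounds that differ by less than $0.01$.

### 1.2 Other Related Works

**Online Matching with Advice.** The closest work is Choo et al. (2025). For equal rewards and integral suggestions, their Push-and-Waterfill algorithm is $\big(1-(1-\theta+\theta^2/2)e^{\theta-1}\big)$-robust and $\big(1-(1-\theta)e^{\theta-1}\big)$-consistent for each $\theta\in[0,1]$. They also obtain a numerical upper bound from a factor-revealing linear program.

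We take two ideas from them. The first is to push the suggested resource up to a target and spread the remainder. The second is the shape of the hard instance, which has a common first phase and two possible endings. We strengthen one ending, by withholding requests from lightly loaded resources, and solve the resulting game analytically.

Choo et al. (2024) show that full consistency limits the robust ratio to $1/2$. With unequal rewards, tradeoffs are given by Mahdian et al. (2007), Spaeh and Ene (2023), Choo et al. (2025) and Lindermayr et al. (2026). The last of these achieves $C=1+R+\ln(1-R)$, and notes that the results of Choo et al. remain the best known for equal rewards.

**Online Decision-making with ML Advice.** The consistency and robustness framework follows Lykouris and Vassilvitskii (2018). Our convex-set model is that of Golrezaei et al. (2023), with a network in place of a single resource. They and Balseiro et al. (2022) optimize separately for each advice. Our optimality statements concern the worst case over networks and advice, as is usual for matching.

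Enforcing consistency through a running constraint appears in Lechowicz et al. (2024) for a different problem. Lindermayr et al. (2026) keep a separate reserve at each resource and use it for robustness. Prices that grow exponentially with the load are standard in primal–dual analyses (Mehta et al. 2007, Buchbinder et al. 2007).

## 2 Model

A *network* consists of resources $i\in[n]$ with divisible capacities $m_i>0$ and a finite set of request types. Each type has a nonempty set of compatible resources, and different types may have the same set.

An adversary chooses a finite sequence $I$ of requests, each with a type and a positive size. When a request arrives, the firm irrevocably divides at most its size among the compatible resources, subject to the capacities. Each allocated unit earns a reward of one. We write $\mathrm{rew}(\mathcal A,I)$ for the expected reward of an online algorithm $\mathcal A$, and $\mathrm{opt}(I)$ for the hindsight optimum.

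### 2.1 ML Advice

We consider two forms of advice.

*Convex-set advice* is a convex set $\mathcal R$, given at the start. It is predicted to contain the vector $d(I)$ of total demands by type, and says nothing about the order of arrivals.

*Suggestions* come with the requests. Each request carries a proposed allocation, and the proposals together respect the capacities. Their total reward is $\mathrm{adv}(I)$. This is the model of Choo et al. (2025). The suggestions may come from any policy, such as one optimized for a stochastic demand model.

### 2.2 Performance Measures

With suggestions, an algorithm is *$C$-consistent* if $\mathrm{rew}(\mathcal A,I)\ge C\cdot\mathrm{adv}(I)$ for all sequences and suggestions. It is *$R$-robust* if $\mathrm{rew}(\mathcal A,I)\ge R\cdot\mathrm{opt}(I)$ for all of them.

With convex-set advice, the consistent and robust ratios are
$$\mathrm{consis}(\mathcal A)=\inf_{I:\,d(I)\in\mathcal R}\frac{\mathrm{rew}(\mathcal A,I)}{\mathrm{opt}(I)},\qquad \mathrm{robust}(\mathcal A)=\inf_{I}\frac{\mathrm{rew}(\mathcal A,I)}{\mathrm{opt}(I)},$$
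where $0/0=1$. Let $C^\star(\mathcal R)$ be the supremum of $\mathrm{consis}(\mathcal A)$ over online algorithms.

### 2.3 Objectives

For $C\in[0,1]$ we study two frontiers.

- $R^\star(C)$ is the supremum of the $R$ such that every network has a $C$-consistent and $R$-robust algorithm for suggestions.
- $R^\star_{\rm set}(C)$ is the supremum of the $R$ such that every network and every convex $\mathcal R$ admit an algorithm with $\mathrm{consis}\ge C\cdot C^\star(\mathcal R)$ and $\mathrm{robust}\ge R$.

**Lemma 1 (Basic Reductions).** *Deterministic algorithms suffice in both models. The suprema defining $C^\star(\mathcal R)$ and $R^\star(C)$ are attained. The function $R^\star$ is concave, and $R^\star(C)\le R^\star_{\rm set}(C)$.*

It is therefore enough to design algorithms for suggestions and to prove upper bounds for convex sets. The lemmas of this section are proved in Appendix A.

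### 2.4 Notation

We write $\delta=1-C$ and $x^+=\max\{x,0\}$. At a breakpoint, a derivative means the right derivative.

For $\delta\in(0,1)$ and $k\in(0,1-\delta]$, define $M_1\in(k,1]$ and $M_0\in(0,M_1)$ by
$$\ln M_1+(M_1-k)\Big(1+\frac1k\ln\frac{(1-k)M_1}{M_1-k}\Big)=\delta,\qquad \frac{1+\ln M_0}{M_0}=\frac{1+\ln M_1-\delta}{M_1}.\tag{1}$$
Then let
$$U(\delta,k)=1+\frac{k\delta}{2}-\frac{M_0(1-\ln M_0)}{2}.\tag{2}$$
The parameter $k$ is a Lagrange multiplier for the consistency constraint. The numbers $M_0$ and $M_1$ are two values of a curve that drives both the algorithm and the adversary.

**Lemma 2 (The Target Curve).** *Equation (1) has a unique solution, which is continuous in $k$. There is a continuous increasing function $M$ on $[0,1]$ with $M(0)=M_0$, $M(\delta)=M_1$, and $M(x)=k+x$ for $x\ge1-k$. It is smooth on each of $[0,\delta]$, $[\delta,1-k]$ and $[1-k,1]$, and satisfies*
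$$\big(x+(-\ln M)^+\big)\,M'=M-k\,\mathbf 1\{x\ge\delta\}.\tag{3}$$
*Moreover, $M_0$ is non-increasing in $\delta$ and non-decreasing in $k$.*

### 2.5 Roadmap

Section 3 defines reserve algorithms and gives their guarantee. Section 4 gives the upper bound. Section 5 chooses a reserve algorithm that meets the bound. Section 6 treats smaller values of $C$, and Section 7 treats indivisible requests.

## 3 Reserve Algorithms

A reserve algorithm is specified by a schedule. Informally, when the cheapest compatible capacity has load $x$, the algorithm fills the suggested capacity to the load $1-\eta(x)$. It spreads the remaining fraction $x+\eta(x)$ of the request over the cheapest capacity.

**Definition 1 (Valid Schedules).** Fix $\delta\in(0,1)$. A *schedule* consists of a threshold $\beta\in[\delta,1)$, a function $\eta:[0,1]\to\mathbb R_+$, and two *price functions* $p,q:[0,1]\to(0,1]$. The price functions are continuous, and are twice continuously differentiable on each of $[0,\delta]$, $[\delta,\beta]$ and $[\beta,1]$. Put
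$$\mu(x)=e^{-\eta(x)},\qquad\lambda(x)=x+\eta(x),\qquad\gamma(x)=\begin{cases}\delta,&x<\delta,\\-\eta(x),&x\ge\delta.\end{cases}$$
The schedule is *valid* if the following conditions hold.

- **(V1)** $p$ and $q$ are non-decreasing, $p\le q$, and $p(0)=q(0)$.
- **(V2)** On $[\beta,1]$ we have $\eta=0$ and $p=q=(1+x^2)/2$.
- **(V3)** $\mu(x)\ge p(\beta)$ for all $x$.
- **(V4)** $\lambda p'=2p-\mu$ and $\lambda q'=2q-\mu+\gamma$.

**Seats and states.** Fix a finite grid $\mathcal G\subset[0,1]$ that contains $0,\delta,\beta,1$ and has gaps at most $\epsilon$. For a grid point $a<1$, let $\hat a$ be the next grid point.

View resource $i$ as an interval of length $m_i$, whose points we call *seats*. Each seat has a *state* $(a,b)\in\mathcal G^2$ with either $a=b$ or $\beta\le a<b$. All seats start in state $(0,0)$. We call $a$ the *level* of the seat. The seat is *closed* if $b=1$ and *open* otherwise. Its *load* and *credit* are
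$$\ell(a,b)=\ln p(a)+\big(b-\ln p(b)\big),\qquad c(b)=1-\max\{b,\delta\}.\tag{4}$$

The amount allocated to a resource is the integral of the loads of its seats, so the algorithm allocates by changing states. A closed seat is one whose suggestion has been accounted for. The credit is room that a seat keeps for a future suggestion. The *reserve* is
$$B=(\text{reward so far})+\int_{\text{all seats}}\big(c(b)-C\big),$$
which starts at zero.

A *cell* is a set of positive measure that consists of all seats of one resource in one state. We order cells lexicographically by $(a,b,i)$. By splitting requests, we may assume that each request is either suggested entirely to one resource or has no suggestion.

> **Algorithm 1 (Reserve Algorithm).** While part of the current request remains, perform the following step.
>
> Let $u$ be the first cell of the compatible resources, and let $(a,b)$ be its state. If $a=1$, reject the rest of the request. Otherwise, let $v$ be the first open cell of the suggested resource, if there is one, and let $(a',b')$ be its state. The moves below are stated per unit of the request.
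>
> **Case $a<b$ (pouring step).**
> 1. If $v$ exists, move one unit of its seats to $(a',1)$.
> 2. Spend the rest of the unit moving seats of $u$ to $(\hat a,b)$.
>
> **Case $a=b$ (swapping step).** If $v$ does not exist, take $v=u$.
> 1. If $B=0$ and $\delta\le a<\beta$, set $\tau=1$ and call the step *forced*. Otherwise, let $\tau$ be the smallest grid point in $[\beta,1]$ with $p(\tau)\ge\mu(a)$.
> 2. Move one unit of seats of $v$ to $(\max\{a',\tau\},1)$, and one unit of seats of $u$ to $(\min\{a',\tau\},b')$. Omit the second move if it changes nothing.
> 3. Spend the rest of the unit moving seats of $u$ to $(\hat a,\hat a)$.
>
> Apply these moves to the largest amount of the remaining request that overdraws no cell and keeps $B\ge0$.

The load in (4) is a function of $a$ plus a function of $b$. For this reason, the swap has the same total effect as moving one unit of $u$ to $(\tau,1)$ and leaving $v$ alone. The seats that it closes, however, belong to the suggested resource.

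### 3.1 A Property of Reserve Algorithms

**Theorem 1 (Guarantee of a Valid Schedule).** *For a valid schedule, Algorithm 1 is feasible, $C$-consistent and $(1-p(0)-O(\epsilon))$-robust. The hidden constant depends only on the schedule. The number of steps per request is polynomial in $n$ and $|\mathcal G|$. Consequently, $R^\star(C)\ge1-p(0)$.*

The proof is in Appendix B. It uses one potential for each price function. Up to discretization error, the potential for $p$ can fall only in a forced step, and the potential for $q$ plus the reserve never falls. After a forced step the reserve is zero, so the second potential is a lower bound on the first.

## 4 An Upper Bound for All Online Algorithms

Consider $n$ resources of unit capacity. For every nonempty $S\subseteq[n]$ and every $i\in S\cup\{0\}$, let there be a type $(S,i)$ that is compatible with $S$. The advice is the polytope
$$\mathcal R_n=\Big\{d\ge0:\ d_{(S,0)}=0\text{ for all }S,\quad \sum_{S\ni i}d_{(S,i)}\le1\text{ for all }i\in[n]\Big\}.$$
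When this advice is accurate, sending each type $(S,i)$ to resource $i$ serves all demand. Hence $C^\star(\mathcal R_n)=1$.

**Theorem 2 (Upper Bound).** *Let $\delta\in(0,1)$, $k\in(0,1-\delta]$ and $\delta'\in[0,1]$, and let $n$ be even. Every online algorithm with consistent ratio at least $1-\delta'$ under $\mathcal R_n$ has robust ratio at most*
$$U(\delta,k)+\frac k2\big((\delta'-\delta)+(\delta'-\delta)^+\big)+O\Big(\frac{\log n}{\sqrt n}\Big).$$
*In particular, $R^\star_{\rm set}(C)\le U(1-C,k)$ whenever $0<k\le C<1$.*

The proof is in Appendix C.

## 5 Pareto Optimal Algorithms

We now build a schedule from the curve $M$ of Lemma 2. Set $\beta=1-k$ and $\eta=(-\ln M)^+$, so that $\mu=\min\{M,1\}$. Define
$$f=\tfrac12\big(\mu+M\lambda-k\max\{x,\delta\}\big).\tag{5}$$
Let $G$ be the continuous solution of $\lambda G'=2G+\gamma$ that vanishes on $[\beta,1]$. The prices are
$$p=f-kG,\qquad q=f+(1-k)G.\tag{6}$$

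**Theorem 3 (Exact Pareto Frontier).** *Let $0.863\le C<1$ and $\delta=1-C$.*

1. *There is $k^\star\in[0.586,C]$ for which $G(0)=0$. For every such $k^\star$, the schedule (6) is valid and $1-p(0)=U(\delta,k^\star)$.*
2. *Over all deterministic and randomized online algorithms,*
$$R^\star(C)=R^\star_{\rm set}(C)=U(\delta,k^\star)=\min_{0<k\le C}U(\delta,k).$$
3. *With this schedule, Algorithm 1 is $C$-consistent and $(R^\star(C)-O(\epsilon))$-robust.*

*Furthermore, $R^\star(0.863)>0.59$.*

### 5.1 Proof Sketch of Theorem 3

The full proof is in Appendix D. Conditions (V2) and (V4) hold for every $k$ by construction. The equation $G(0)=0$ says that the reserve earned at levels below $\delta$ is exactly used up between $\delta$ and $\beta$. We find $k^\star$ by the intermediate value theorem. The same equation yields (V1). Condition (V3) follows from the monotonicity in Lemma 2 and one numerical evaluation, and it is the source of the threshold $0.863$. Theorems 1 and 2 then give the same number.

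### 5.2 Examples

The table compares the frontier with the guarantee of Choo et al. (2025). Entries are rounded to three decimals.

| Consistency $C$ | 1 | 0.95 | 0.90 | 0.863 |
|---|---|---|---|---|
| Robust ratio of Push-and-Waterfill | 0.500 | 0.524 | 0.547 | 0.563 |
| Optimal robust ratio $R^\star(C)$ | 0.500 | 0.540 | 0.572 | 0.590 |

For instance, take any network and any convex forecast. A firm that gives up a tenth of its best consistent ratio can guarantee $57\%$ of the hindsight optimum on every sequence. A firm that ignores the forecast can in general guarantee only $63\%$.

## 6 The Rest of the Frontier

For $C\le\rho$, the optimal robust ratio is $\rho$. On $[\rho,0.863]$, let $L$ be the piecewise linear function through the points
$$(\rho,\rho),\qquad(0.786,\,0.6145),\qquad(0.863,\,0.590).$$

**Theorem 4 (The Frontier to Within 0.01).** *For every $C\in[\rho,0.863]$,*
$$L(C)\le R^\star(C)\le R^\star_{\rm set}(C)<L(C)+0.01.$$

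The middle point comes from a simple schedule in which $\eta=1/2$ below $\beta$. The proof is in Appendix E.

## 7 Extension to Indivisible Requests

**Proposition 1 (Rounding).** *Suppose that requests have unit size and cannot be split, and that capacities are integers of size at least $m$. Every fractional algorithm can be turned into a randomized integral one whose expected reward is at least $1-\frac1{2\sqrt m}$ times as large, on every sequence.*

The proof is in Appendix F. The instance of Theorem 2 can be scaled to capacity $m$ by replacing each request with $m$ unit requests. Theorems 3 and 4 therefore also describe indivisible requests in the limit of large capacities.

## 8 Concluding Remarks and Future Directions

We determined the optimal tradeoff between consistency and robustness for online fractional matching when $C\ge0.863$, and determined it to within $0.01$ otherwise. The same bounds describe the worst case over convex-set advice.

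Three questions remain open. The first is the exact frontier for $\rho<C<0.863$. Our swap requires the two prices to agree at every target level, and we do not claim that the formula of Theorem 3 persists without this property. The second is the frontier for unequal rewards, where Theorem 2 still applies but Algorithm 1 does not. The third is whether indivisible requests with unit capacities admit the same frontier.

## Appendix A. Proof of Statements in Section 2

### A.1 Proof of Lemma 1

The expected allocations of a randomized algorithm form a feasible deterministic online algorithm with the same reward. Averaging two algorithms in the same way shows that $R^\star$ is concave.

On a fixed network, a deterministic algorithm assigns to each finite sequence an allocation of its last request, which is a point of a compact set. The capacity constraints are closed. By Tychonoff's theorem, the algorithms form a compact set in the product topology, and $\mathrm{rew}(\cdot,I)$ is continuous on it. For each value of a guarantee, the algorithms that meet it form a closed set. These sets are nested, so the suprema are attained.

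Given $\mathcal R$, simulate a deterministic algorithm that attains $C^\star(\mathcal R)$ and use its allocations as suggestions. A $C$-consistent and $R^\star(C)$-robust algorithm then has consistent ratio at least $C\cdot C^\star(\mathcal R)$. Hence $R^\star(C)\le R^\star_{\rm set}(C)$. ∎

### A.2 Proof of Lemma 2

Let $\xi(M_1)$ denote the left side of the first equation in (1). For $z\in(k,1]$,
$$\xi'(z)=1+\frac1k\ln\frac{(1-k)z}{z-k}=\frac{\xi(z)-\ln z}{z-k}\ \ge 1.$$
Also $\xi(z)\to\ln k<0$ as $z\downarrow k$, and $\xi(1)=1-k\ge\delta$. So $M_1$ exists and is unique, and $M=\xi^{-1}$ solves (3) on $[\delta,1-k]$.

Put $\kappa=(1+\ln M_1-\delta)/M_1$ and $\zeta(z)=1+\ln z-\kappa z$. Since $\kappa M_1<1$, for $z\in(0,M_1]$ we have
$$\zeta'(z)=\frac{1-\kappa z}{z}=\frac{\zeta(z)-\ln z}{z}>0.$$
Moreover, $\zeta(M_1)=\delta$ and $\zeta(z)\to-\infty$ as $z\downarrow0$. So $\zeta$ has a unique zero $M_0$, and $M=\zeta^{-1}$ solves (3) on $[0,\delta)$. On $[1-k,1]$, the function $k+x$ solves (3). Continuity in $k$ follows because $\xi$ and $\zeta$ are strictly increasing and depend continuously on $k$.

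Finally, write (3) as $M'=F(x,M)$ with terminal value $M(1)=1+k$. The function $F$ is locally Lipschitz in $M$ for $x>0$. Raising $k$ or lowering $\delta$ weakly lowers $F$ and weakly raises the terminal value. The comparison principle, applied backward from $x=1$, shows that $M$ weakly rises on $(0,1]$. By continuity, so does $M_0$. ∎

## Appendix B. Proof of Theorem 1

**Part 1: Feasibility.** On $[\beta,1]$, the function $b-\ln p(b)$ has derivative $1-2b/(1+b^2)\ge0$. Together with the monotonicity of $p$, this gives
$$a\le\ell(a,b)\le b\le1$$
for every state. In particular, no capacity is exceeded.

Next, if two states satisfy $(a,b)\le(a'',b'')$ coordinatewise, then $\ell(a,b)\le\ell(a'',b'')$. When $a<\beta$, this holds because $\ell(a,b)=a\le a''\le\ell(a'',b'')$. When $a\ge\beta$, both terms of (4) are monotone.

Every move of Algorithm 1 leads to a state and lowers neither coordinate. To see this, note first that $a'\ge a$ by the choice of $u$.

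- In a pouring step, $a'\ge a\ge\beta$, so $(a',1)$ and $(\hat a,b)$ are states.
- In a swapping step, $\tau\ge\max\{a,\beta\}$, because $a\ge\beta$ implies $\mu(a)=1$ and $\tau=1$. So $(\max\{a',\tau\},1)$ is a state. The pair $(\min\{a',\tau\},b')$ is either the state of $v$ or satisfies $\beta\le\tau<b'$.

Hence loads never fall, and they rise only on compatible resources.

In a pouring step, closing $v$ uses at most one unit of the request. In a swapping step, the levels $\{a,a'\}$ become $\{\tau,a'\}$, and the second coordinates $\{a,b'\}$ become $\{1,b'\}$. By (4), the swap uses $\ell(\tau,1)-a\in[0,1]$ of the unit. The amount left for the last move is
$$1-\ell(\tau,1)+a=a-\ln p(\tau).\tag{7}$$

**Part 2: The reserve and termination.** Let $\dot B$ be the change of the reserve per unit of the request. In a pouring step, $\dot B\ge1-C>0$, because only the closing of $v$ removes credit. In a swapping step, the swap removes credit $c(a)$. The last move removes credit equal to (7) if $a\ge\delta$, and none otherwise. Therefore, in a swapping step,
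$$\dot B=\begin{cases}\delta,&a<\delta,\\ \ln p(\tau),&a\ge\delta.\end{cases}\tag{8}$$
When $B=0$ and $a\ge\delta$ we have $\tau=1$, so $\dot B=0$. Thus every step has positive size.

A step ends by exhausting the request, the cell $u$, the cell $v$, or the reserve. Seats only move to later cells, so an emptied cell $u$ is not refilled during the request.

While $u$ is fixed, the reserve is exhausted at most once, since it then stays at zero. Each cell $v$ is also exhausted at most once. Indeed, new open seats appear only in the resource of $u$, and only when $u$ is open. If that resource is the suggested one, then $v=u$. So a request with at most one suggested resource takes $O(n|\mathcal G|^4)$ steps.

**Part 3: Consistency.** Each unit suggested to resource $i$ closes a unit of its seats, unless they are all closed already. This covers rejected units too, since rejection means that all compatible seats are in state $(1,1)$. At most $m_i$ is suggested to resource $i$, so the closed seats have total measure at least $\mathrm{adv}(I)$.

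Closed seats have credit zero, and all seats have credit at most $C$. Hence
$$0\le B\le\mathrm{rew}-C\cdot\mathrm{adv}(I).$$

**Part 4: The cost of a step.** For $\pi\in\{p,q\}$, let $\mathrm{cost}_\pi$ be the increase of $\int\pi(\text{level})$ over all seats, per unit of the request. We claim that
$$\mathrm{cost}_p\le p(a)+O(\epsilon)\quad\text{in every step that is not forced},\tag{9}$$
$$\mathrm{cost}_q\le q(a)+\dot B+O(\epsilon)\quad\text{in every step}.\tag{10}$$

*Pouring steps.* All levels involved are at least $\beta$, where $p=q$. Closing $v$ changes no level. Each unit of load added to $u$ costs
$$\frac{p(\hat a)-p(a)}{\ln p(\hat a)-\ln p(a)}\le p(\hat a)\le p(a)+\epsilon.$$
Since $\dot B\ge0$, both claims follow.

*Swapping steps.* Since $\tau\ge\beta$, we have $q(\tau)=p(\tau)$. By (7),
$$\mathrm{cost}_\pi=p(\tau)-\pi(a)+\big(a-\ln p(\tau)\big)\pi'(a)+O(\epsilon).$$
Suppose that the step is not forced. By (V3), $\mu(a)\le p(\tau)\le\mu(a)+\epsilon$ and $\mu(a)\ge1/2$. Thus
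$$\mathrm{cost}_\pi=\mu(a)-\pi(a)+\lambda(a)\pi'(a)+O(\epsilon),$$
and (8) gives $\dot B=\gamma(a)+O(\epsilon)$. Both claims now follow from (V4).

Suppose that the step is forced. Then $p(\tau)=1$ and $\dot B=0$. We use $1\le\mu+\eta$, $q'\ge0$, and (V4) with $\gamma=-\eta$. Evaluating all functions at $a$,
$$\mathrm{cost}_q=1-q+aq'+O(\epsilon)\le\mu+\eta-q+\lambda q'+O(\epsilon)=q+O(\epsilon).$$
This proves (10).

**Part 5: Robustness.** Fix an optimal hindsight allocation. Divide its allocation of each request proportionally among the steps of that request and its rejected part. After each step or rejection, *mark* new seats in each resource, of measure equal to what the optimum places there for this part. There are enough unmarked seats because the optimum respects the capacities. The marks are used only in the analysis.

Let $R=1-p(0)=1-q(0)$. For $\pi\in\{p,q\}$, define
$$\Psi_\pi=\mathrm{rew}-R\cdot(\text{marked measure})-\int_{\text{unmarked seats}}\big(\pi(\text{level})-\pi(0)\big).$$
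Consider a step that serves an amount $\sigma$.

- The reward rises by $\sigma$.
- No level falls, so the moves raise the integral by at most $\sigma\cdot\mathrm{cost}_\pi$.
- Marking a unit of seats at level $a''$ changes $\Psi_\pi$ by $\pi(a'')-1$. The newly marked seats have level at least $a$ and measure at most $\sigma$.

Hence $\Psi_\pi$ changes by at least $\sigma\big(\pi(a)-\mathrm{cost}_\pi\big)$. A rejection marks only seats of level $1$ and leaves $\Psi_\pi$ unchanged.

Let $K\epsilon$ bound the error terms in (9) and (10), and put
$$Z_p=\Psi_p+K\epsilon\cdot\mathrm{rew},\qquad Z_q=\Psi_q+B+K\epsilon\cdot\mathrm{rew}.$$
Both start at zero. By (10), $Z_q$ never decreases. By (9), $Z_p$ can decrease only in a forced step. At the end of a forced step $B=0$, and (V1) gives $\Psi_p\ge\Psi_q$, so $Z_p\ge Z_q\ge0$. Therefore $Z_p\ge0$ at all times.

At the end of the sequence, $\Psi_p\le\mathrm{rew}-R\cdot\mathrm{opt}(I)$. We conclude that $(1+K\epsilon)\,\mathrm{rew}\ge R\cdot\mathrm{opt}(I)$. ∎

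## Appendix C. Proof of Theorem 2

Let $\eta,\mu,\lambda$ and $f$ be built from $(\delta,k)$ as in Section 5. We have $\mu'+M\eta'=0$ everywhere. Differentiating (5) and using (3) gives
$$f'=M-k\,\mathbf 1\{x\ge\delta\},\qquad f(0)=1-U(\delta,k).\tag{11}$$

**Part 1: A value function.** Define
$$T(y)=y+1-e^{y-1},\qquad\varphi(y)=T(y)+k(y-1+\delta),\qquad\psi(x)=x+k\min\{x,\delta\},$$
and let $V=1+\psi-f$. By (11), $V'=\alpha:=1+k-M$. This function is decreasing and takes values in $[0,2]$. So $V$ is concave, and $V(0)=U(\delta,k)$.

We claim that for all $x,y\in[0,1]$,
$$\varphi(y)+\alpha(x)(1-y+x)+\psi(x)\le2V(x).\tag{12}$$
The left side has derivative $M(x)-e^{y-1}$ in $y$. Its maximum over $y\le1$ is therefore at $y=1-\eta(x)$, where it equals
$$2+x+k(x+\delta)+\psi-\mu-M\lambda=2+2\psi+k\max\{x,\delta\}-\mu-M\lambda=2V.$$

**Part 2: The common phase.** By Lemma 1, the algorithm may be taken deterministic, so the sequence can be built adaptively. All requests have unit size. Start with a *pool* that contains all $n$ resources.

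In round $t=1,\dots,n/2$, the pool $S$ has size $n_t=n-2t+2$ and average load $x_t$. Write $\alpha_t=\alpha(x_t)$.

1. Choose any $v_t\in S$ and present a request of type $(S,v_t)$.
2. After the allocation, remove $v_t$ from the pool. Call its load $y_t$.
3. Among the other $n_t-1$ resources, remove one, $u_t$, whose load $w_t$ minimizes $\psi(w)-\alpha_tw$.

The average load of those $n_t-1$ resources is within $2/(n_t-1)$ of $x_t$. The function $\psi(w)-\alpha_tw$ is concave and $2$-Lipschitz. By Jensen's inequality,
$$\psi(w_t)-\alpha_tw_t\le\psi(x_t)-\alpha_tx_t+\frac4{n_t-1}.$$
The new pool has total load at most $n_tx_t+1-y_t-w_t$. Since $V$ is concave and $\alpha_t\ge0$,
$$n_{t+1}V(x_{t+1})\le(n_t-2)V(x_t)+\alpha_t(2x_t+1-y_t-w_t).$$
In the last round the left side is read as zero, and the inequality still holds. Adding the two inequalities and using (12) gives
$$\varphi(y_t)+\psi(w_t)+n_{t+1}V(x_{t+1})\le n_tV(x_t)+\frac4{n_t-1}.$$
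Summing over $t$,
$$\sum_t\big(\varphi(y_t)+\psi(w_t)\big)\le nU(\delta,k)+O(\log n).\tag{13}$$

**Part 3: The accurate ending.** For each $t$ with $w_t>\delta'$, present a request of type $(\{u_t\},u_t)$. The demand vector lies in $\mathcal R_n$, and the optimum serves every request. These resources $u_t$ end with load at most one, and all other loads are unchanged. Consistency therefore requires
$$0\le\sum_t\big(y_t-1+\delta'+\min\{w_t,\delta'\}\big).$$
Replacing $\delta'$ by $\delta$ in the sum gives
$$0\le\sum_t\big(y_t-1+\delta+\min\{w_t,\delta\}\big)+\frac n2\big((\delta'-\delta)+(\delta'-\delta)^+\big).\tag{14}$$

**Part 4: The inaccurate ending.** Return to the end of the common phase. Divide the resources $v_t$ into at most $\lceil\sqrt n\,\rceil$ groups, so that loads within a group differ by at most $1/\sqrt n$. Treat the groups one at a time. While a group $S$ is nonempty, present a request of type $(S,0)$, and then remove a least loaded resource from $S$.

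Suppose that before such a round the group has size $j$ and average load $x$. The removed resource has load $w\le x+1/j$. Let $\tilde x$ be the new average. The function $T$ is concave, $0\le T'\le1$, and $T(x)=x+T'(x)$. Hence
$$w+(j-1)T(\tilde x)\le w+(j-1)T(x)+T'(x)(x+1-w)\le jT(x)+\frac1j.$$
So a group of initial size $j$ and initial average $x$ ends with total load at most $jT(x)+1+\ln j$. Since $T$ is $1$-Lipschitz, the total reward is at most
$$\sum_t\big(T(y_t)+w_t\big)+O(\sqrt n\log n).\tag{15}$$

The optimum is $n$. It assigns the $t$-th request of the common phase to $u_t$, and each later request to the resource removed in its round. Thus $n\cdot\mathrm{robust}(\mathcal A)$ is at most (15). Adding $k$ times (14) and applying (13) proves the theorem. ∎

Applied to a single group of $n$ empty resources, Part 4 also recovers the classical bound $R^\star_{\rm set}(C)\le T(0)=\rho$.

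## Appendix D. Proof of Theorem 3

**Part 1: Conditions (V2) and (V4).** On $[\beta,1]$ we have $M=k+x$ and $\eta=G=0$. Then (5) gives $p=q=f=(1+x^2)/2$, which is (V2).

By (5) and (11), $\lambda f'=2f-\mu+k\gamma$. Combining this with $\lambda G'=2G+\gamma$ gives (V4).

**Part 2: A formula for $G$.** On $[\delta,\beta]$, let
$$J=(M-k)^2\int_M^1\frac{dz}{z(z-k)^2}.$$
On this interval $\lambda\,\frac{d}{dx}=(M-k)\frac{d}{dM}$, so $\lambda(\eta-J)'=-2J$. Since $\eta-J$ vanishes at $\beta$, it follows that
$$2G=\eta-J,\qquad\lambda G'=-J\le0\qquad\text{on }[\delta,\beta].\tag{16}$$
Thus $G$ is non-negative and non-increasing there. Integrating by parts and using $-\ln z\ge1-z$,
$$2G=2(M-k)^2\int_M^1\frac{-\ln z}{(z-k)^3}\,dz\ \ge\ \frac{(1-M)^2}{\beta}\qquad\text{on }[\delta,\beta].\tag{17}$$

On $[0,\delta)$ we have $\lambda M'=M$ and $\lambda G'=2G+\delta$. Therefore
$$(2G+\delta)/M^2\ \text{ is constant on }[0,\delta].\tag{18}$$
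So $G(0)$ has the sign of
$$\Delta(\delta,k)=2G(\delta)-\delta\Big(\frac{M_1^2}{M_0^2}-1\Big).$$
Evaluating $J$ by partial fractions gives
$$2G(\delta)=-\ln M_1-(M_1-k)^2\Big[\frac1k\Big(\frac1{M_1-k}-\frac1\beta\Big)-\frac1{k^2}\ln\frac{\beta M_1}{M_1-k}\Big].$$

We use the following values, rounded to five decimals. Each row can be checked by substituting into (1), (2) and the last two formulas.

| Row | $\delta$ | $k$ | $M_1$ | $M_0$ | $U(\delta,k)$ | $\Delta(\delta,k)$ |
|---|---|---|---|---|---|---|
| 1 | 0.137 | 0.586 | 0.79245 | 0.58664 | 0.59038 | $+0.00051$ |
| 2 | 0.137 | 0.588 | 0.79380 | 0.58715 | 0.59038 | $-0.00091$ |
| 3 | 0.2 | 0.4 | 0.70235 | 0.50826 | 0.61388 | not used |
| 4 | 0.26 | 0.2 | 0.60325 | 0.43582 | 0.62711 | not used |

**Part 3: Existence of $k^\star$, and (V3).** Fix $\delta\in(0,0.137]$. At $k=1-\delta$ we have $\beta=\delta$, so $G(\delta)=0$ and $\Delta<0$.

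Now hold $k=0.586$ fixed and lower the first argument of $\Delta$ from $0.137$ to $\delta$. The formulas for $M$ and $G$ to the right of $\delta$ do not involve $\delta$. Hence $M_1$ falls, and $G(\delta)$ rises by (16). By Lemma 2, $M_0$ weakly rises. Therefore $\Delta(\delta,0.586)\ge\Delta(0.137,0.586)>0$. By continuity, $\Delta(\delta,k^\star)=0$ for some $k^\star\in[0.586,1-\delta]$.

Fix any such root as $k$. Then $\beta\le0.414$. By Lemma 2 and row 1,
$$\mu\ge M_0>0.5866>\frac{1+0.414^2}{2}\ge p(\beta).$$
This is (V3).

**Part 4: Condition (V1).** Since $G(0)=0$, (18) gives $2G=\delta(M^2/M_0^2-1)$ on $[0,\delta]$. This is non-negative and increasing. So $q-p=G\ge0$ everywhere, and $p(0)=q(0)=1-U(\delta,k)$.

By (11), $f$ is increasing. Hence $q$ increases on $[0,\delta]$ and $p$ increases on $[\delta,\beta]$. Two cases remain.

*The function $p$ on $[0,\delta]$.* Let $h=2p-\mu=\lambda p'$. This function is continuous, and $h(\delta)\ge0$ because $p$ increases to the right of $\delta$. On $[0,\delta)$ we have $\lambda h'=2h-M<2h$, so $h/M^2$ is decreasing. Thus $h\ge0$ on $[0,\delta]$, and $p$ is non-decreasing. This also shows that $p(0)\ge\mu(0)/2>0$.

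*The function $q$ on $[\delta,\beta]$.* Bounding $1/z$ by $1/M$ in the definition of $J$ gives $\beta J\le(M-k)(1-M)/M$. By (11) and (16),
$$\lambda q'=\lambda(M-k)-\beta J\ge(M-k)\Big(x-\ln M-\frac{1-M}{M}\Big).$$
Moreover,
$$\ln M+\frac{1-M}{M}=\int_M^1\frac{1-z}{z^2}\,dz\le\frac{(1-M_1)^2}{2M_1^2}.$$
On the other hand, $\Delta=0$, inequality (17) and $M_0^2\ge\beta/2$ give
$$x\ge\delta\ge\frac{2G(\delta)M_0^2}{M_1^2}\ge\frac{(1-M_1)^2M_0^2}{\beta M_1^2}\ge\frac{(1-M_1)^2}{2M_1^2}.$$
Hence $q'\ge0$. The schedule is valid, which proves statement 1.

**Part 5: Optimality.** By Theorem 1, Lemma 1 and Theorem 2,
$$U(\delta,k^\star)\le R^\star(C)\le R^\star_{\rm set}(C)\le\inf_{0<k\le C}U(\delta,k)\le U(\delta,k^\star).$$
This proves statements 2 and 3.

For $\delta=0.137$, rows 1 and 2 place a root $k^\star$ in $[0.586,0.588]$. The quantity $M_0(1-\ln M_0)$ is non-decreasing in $k$ by Lemma 2. So (2) gives
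$$R^\star(0.863)\ge U(0.137,0.588)-\frac{0.002\cdot0.137}{2}>0.59.$$
This completes the proof. ∎

## Appendix E. Proof of Theorem 4

**Part 1: The lower bound.** Since $R^\star$ is concave, it suffices to check the three points that define $L$. The fractional balance algorithm earns at least $\rho\cdot\mathrm{opt}(I)\ge\rho\cdot\mathrm{adv}(I)$ on every sequence (Kalyanasundaram and Pruhs 2000, Buchbinder et al. 2007). This gives the first point. Theorem 3 gives the third.

For the second point, take $\delta=0.214$ and $\eta=1/2$ on $[0,\beta)$. On this interval $\mu=e^{-1/2}$ and $\lambda=x+1/2$. Write $\Lambda=\beta+1/2$, and define on $[0,\beta)$
$$p=\frac\mu2+\frac{1+\beta^2-\mu}{2}\cdot\frac{\lambda^2}{\Lambda^2},\qquad q-p=\begin{cases}\dfrac\delta2\,(4\lambda^2-1),&x\le\delta,\\[2mm]\dfrac14\Big(1-\dfrac{\lambda^2}{\Lambda^2}\Big),&x\ge\delta.\end{cases}$$
Choose $\beta$ so that the two expressions agree at $\delta$. This gives $\beta=0.45821\ldots$. On $[\beta,1]$, define the schedule by (V2).

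Condition (V4) follows by differentiation. Condition (V3) holds because $p(\beta)<0.605<e^{-1/2}$. For (V1), the only part that is not immediate is that $q$ increases on $[\delta,\beta]$. This holds because $(1+\beta^2-\mu)/2>0.30>1/4$. Finally, $p(0)=0.38541\ldots$, so Theorem 1 gives $R^\star(0.786)>0.6145$.

**Part 2: The upper bound.** Write $\delta'=1-C$. For each row of the table in Appendix D, the bound of Theorem 2 (as $n\to\infty$) is convex in $\delta'$. The function $L$ is concave. So it suffices to compare the two at the endpoints of an interval.

| Range of $\delta'$ | Bound used | Bound minus $L$, left end | Bound minus $L$, right end |
|---|---|---|---|
| $[0.137,\,0.16]$ | row 1 | 0.0004 | 0.0065 |
| $[0.16,\,0.22]$ | row 3 | 0.0086 | 0.0067 |
| $[0.22,\,0.285]$ | row 4 | 0.0079 | 0.0095 |
| $[0.285,\,1/e]$ | $\rho$ | 0.0095 | 0 |

All differences are below $0.01$. ∎

## Appendix F. Proof of Proposition 1

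Simulate the deterministic fractional algorithm. Independently for each request, select resource $i$ with probability equal to its fractional share. Serve the request there if capacity remains.

Let $X$ be the number of times that resource $i$ is selected, and let $\nu=\mathbb E X\le m_i$. Then $\mathrm{Var}(X)\le\nu$, and
$$2\,\mathbb E(X-m_i)^+=\mathbb E|X-m_i|-(m_i-\nu)\le\sqrt{\nu+(m_i-\nu)^2}-(m_i-\nu)\le\frac{\nu}{\sqrt{m_i}}.$$
After rearranging and squaring, the last inequality reduces to $1-\nu/m_i\le2\sqrt{m_i}\,(1-\nu/m_i)$, which holds. Hence
$$\mathbb E\min\{X,m_i\}\ge\Big(1-\frac1{2\sqrt m}\Big)\nu.$$
Summing over the resources completes the proof. ∎
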